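\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bfseries CMC foliations near the fixed points of the Einstein flow with positive cosmological constant\par}
\vspace{4mm}
Claude. Autonomous unpublished manuscript
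\end{center}

\begin{abstract}
Every closed Einstein manifold generates an expanding vacuum spacetime with positive cosmological constant. We decide in all cases whether small perturbations of this spacetime are foliated by hypersurfaces of constant mean curvature (CMC). If the manifold is not the round sphere, they are. This holds for every sign of the Einstein constant, including zero, without conditions on Killing fields or eigenvalues, and without loss of derivatives. For the round sphere of dimension $n\geq3$ the statement is false: we construct vacuum initial data, converging smoothly to de Sitter data, whose developments admit no CMC foliation at all.
\end{abstract}

\section{Introduction}

The mean curvature of spatial hypersurfaces is one of the few geometrically defined clocks in cosmology. To use it one must know that the spacetime is foliated by hypersurfaces on which it is constant. With a positive cosmological constant the timelike convergence condition fails, and this is a nontrivial question even near the simplest solutions. We answer it for the solutions whose spatial slices are closed Einstein manifolds.

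\subsection{The positive cosmological constant}

Nonlinear stability of de Sitter space is due to Friedrich \cite{Fr86} in $3+1$ dimensions, to Anderson \cite{An05} in even spacetime dimensions, and to Ringstr\"om \cite{Ri08} in general. Ringstr\"om's argument is local in space and applies to many other backgrounds. A recent treatment with expansions at the conformal boundary is \cite{Le26}. Conversely, solutions can be built from data at infinity, formally by \cite{FG12,Re04} and as actual metrics in all dimensions by Hintz \cite{Hi23}. These works use conformal methods or wave gauges and do not produce CMC foliations.

\subsection{The CMC-Einstein flow on compact manifolds}

Fajman and Kr\"oncke \cite{FK15}, building on Andersson and Moncrief \cite{AM11}, proved stability together with the existence of a CMC foliation for negative Einstein metrics. They did the same for positive Einstein metrics which have no Killing fields and for which $-2(n-1)$ is not an eigenvalue of the Laplacian. Their data are small in $H^{s'}$ and the leaves are controlled in $H^s$, where $s>n/2+2$ and $s'>s+n/2$. In \cite{FK18} they removed the eigenvalue condition and kept the condition on Killing fields. The Ricci-flat case is outside the scope of both papers, because there the mean curvature of the background is constant in time.

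Mondal \cite{Mo19} studied the attractors in the negative case. In \cite{Mo25} he treats a class of large CMC data at late times for $n=3$, in transported coordinates, and obtains convergence to metrics of constant scalar curvature. His result covers the branch $|\tau|>3$ of the mean curvature $\tau$, and the positive branch under a spectral gap assumption. In the analogous Riemannian problem, Mazzeo and Pacard \cite{MP07} obtain CMC foliations near infinity from nondegenerate metrics of nonzero constant scalar curvature.

For spacetimes of constant curvature, CMC foliations and CMC time functions are studied in \cite{ABBZ}, which includes examples without a CMC time function. Vacuum spacetimes with $\Lambda=0$ and no CMC Cauchy hypersurface were obtained by gluing in \cite{CIP05}. We know of no earlier obstruction to CMC foliations near de Sitter space.

\subsection{Main results}

We put $\Lambda=n(n-1)/2$, so that the vacuum equations read $\ric(\bg)=n\bg$. Let $(M,\gamma)$ be closed and connected, of dimension $n\geq2$, with
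\[
\ric(\gamma)=(n-1)\kappa\gamma,\qquad \kappa\in\{-1,0,1\}.
\]
The background solution is $-dt^2+a(t)^2\gamma$, where $a=\sinh t,\ e^t,\ \cosh t$ for $\kappa=-1,0,1$, respectively. Define $t_0$ by $a(t_0)=1$. The data induced at $t_0$ are $(\gamma,-\sqrt{1-\kappa}\,\gamma)$.

By a \emph{CMC foliation} we mean a family of pairwise disjoint spacelike Cauchy hypersurfaces of class $C^2$, each of constant mean curvature. The mean curvature need not be monotone from leaf to leaf.

\begin{thm}\label{thm:stab}
Assume that $(M,\gamma)$ is not the round sphere, and let $s>n/2+1$ be an integer. There are $\delta_0,C>0$ with the following property. Let $(g_0,k_0)$ be a smooth solution of the constraint equations, not necessarily CMC, with
\[
\delta:=\|g_0-\gamma\|_{H^s}+\|k_0+\sqrt{1-\kappa}\,\gamma\|_{H^{s-1}}\leq\delta_0 .
\]
Then its maximal globally hyperbolic development contains a Cauchy hypersurface whose future is isometric to
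\[
\big([t_0,\infty)\times M,\ -N^2dt^2+a^2g\big),
\]
and every $M_t=\{t\}\times M$ has constant mean curvature $\tau(t)$. If $a\Sigma$ denotes the trace-free part of the second fundamental form of $M_t$, then
\begin{gather}
\|g-\gamma\|_{H^s}+\|\Sigma\|_{H^{s-1}}+\|N-1\|_{H^{s+1}}+a^2\Big|\frac\tau n+\frac{\dot a}{a}\Big|\leq C\delta,\label{bound}\\
\|\Sigma\|_{H^{s-2}}\leq C\delta\,a^{-1}.\label{decay}
\end{gather}
As $t\to\infty$, the metric $g$ converges in $H^{s-1}$ to a metric of constant scalar curvature, and the development is future causally geodesically complete. If $\kappa\neq0$, then $\tau$ is strictly monotone. If $\kappa=1$, the same statements hold towards the past, and the $M_t$, $t\in\R$, foliate the whole development.
\end{thm}

This covers all Ricci-flat manifolds and all positive Einstein manifolds with symmetries other than the round sphere, such as $\R P^n$, $\mathbb{C}P^m$ for $m\geq2$, and products of spheres. In the cases treated in \cite{FK15,FK18} it removes the loss of derivatives. The one remaining hypothesis is necessary.

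\begin{thm}\label{thm:dS}
Let $n\geq3$ and let $\gamma$ be the round metric on $S^n$. There is a sequence of smooth solutions of the constraint equations on $S^n$ which converges to $(\gamma,0)$ in $C^\infty$, such that no member has a maximal globally hyperbolic development that is covered by a CMC foliation. In fact no CMC foliation covers the future of the initial hypersurface.
\end{thm}

The foliations excluded here are arbitrary. They are not assumed to be close to any foliation of de Sitter space.

The two theorems leave only the round $S^2$, where the question is trivial. For $n=2$ the constraints are the Gauss--Codazzi equations of an immersion into de Sitter space. A compact spacelike immersed surface there is a Cauchy graph, so every development with spatial topology $S^2$ is de Sitter space itself.

The proof of Theorem \ref{thm:stab} rests on a change of gauge. We keep the leaves CMC, but we fix time by requiring the lapse to have mean value one, and we treat $\tau$ as an unknown. The lapse operator then has to be inverted only modulo constants, which is possible precisely off the round sphere. The shift is zero, so Killing fields play no role. The energy and the use of the damping term follow \cite{FK15}. The non-hyperbolic part of the Ricci tensor is removed by the momentum constraint, as in Rodnianski and Speck \cite{RS18}.

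For Theorem \ref{thm:dS} we place two small gravitational wave packets at antipodal points of future infinity. Every CMC hypersurface near infinity must balance the two packets, by an identity of Kazdan--Warner type \cite{KW74}. The contribution of a packet is not a monotone function of the time at which the hypersurface meets it. Hence balanced hypersurfaces cannot advance at both poles simultaneously. The main step is to control \emph{all} CMC hypersurfaces near infinity. For this we use a maximum principle in the spirit of Bartnik \cite{Ba84} and a quantitative form of the integral argument behind Montiel's rigidity theorem \cite{Mt88}.

\subsection{Overview of the paper}

Section \ref{sec:flow} contains the equations, a completeness criterion and the construction of a first CMC hypersurface. Theorem \ref{thm:dS} is proved in Section \ref{sec:dS} and Theorem \ref{thm:stab} in Section \ref{sec:stab}. These two sections are independent of each other.

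\subsection{Notations and conventions}

We write $D$ for the connection of $\gamma$ and $\|\cdot\|_m$ for the $H^m$-norm defined by $\gamma$. Laplacians have nonpositive spectrum. The second fundamental form is $k=-\frac12\cL_\nu\bg$, with $\nu$ the future unit normal, and $\tau=\tr\,k=:-nH$. A circle denotes a trace-free part, and TT means trace-free and divergence-free. A tensor $A$ is TT for $e^{2u}g$ if and only if $e^{(n-2)u}A$ is TT for $g$. The abbreviation MGHD stands for maximal globally hyperbolic development.

We use freely the local theory of the Einstein equations in wave gauge, including Cauchy stability \cite{HKM77,Ri09}, and the Moser estimates. For $s>n/2+1$, the space $H^{s-1}$ embeds into $C^0$ and acts by multiplication on $H^j$ for $0\leq j\leq s-1$.

\section{The CMC-Einstein flow}\label{sec:flow}

\subsection{Background solutions}

Put $H_0=\dot a/a$. Then $a^2(1-H_0^2)=a^2\dot H_0=\kappa$. For $t\geq t_0$ we have
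\begin{equation}\label{bgfacts}
a\geq1,\qquad 0\leq H_0\leq\sqrt2,\qquad H_0+a^{-1}\geq1,\qquad \int_{t_0}^\infty a^{-1}dt<\infty .
\end{equation}

\begin{lem}\label{lem:iso}
If $(M,\gamma)$ is not the round sphere, then for every $j\geq0$ the map
\[
H^{j+2}\times\R\to H^j\times\R,\qquad (v,c)\mapsto\Big((\Delta_\gamma+n\kappa)v-c,\ \int_Mv\,d\mu_\gamma\Big)
\]
is an isomorphism.
\end{lem}

\begin{proof}
We need that $n\kappa$ is not an eigenvalue of $-\Delta_\gamma$ on functions of mean zero. For $\kappa\leq0$ this follows from connectedness. For $\kappa=1$ the first nonzero eigenvalue exceeds $n$ by the theorem of Lichnerowicz and Obata \cite{Ob62}.
\end{proof}

\subsection{ADM Einstein equations}

For $\bg=-N^2dt^2+\tilde g$ the vacuum equations are
\begin{equation}\label{ADM}
\begin{aligned}
&R(\tilde g)-|k|^2+\tau^2=n(n-1),\qquad \diver\,k=d\tau,\qquad \partial_t\tilde g=-2Nk,\\
&\partial_tk^i_j=-\nabla^i\nabla_jN+N\big(R^i_j+\tau k^i_j-n\delta^i_j\big).
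\end{aligned}
\end{equation}
They imply the variation formula
\begin{equation}\label{var}
\partial_t\tau=-\Delta_{\tilde g}N+(|k|^2-n)N .
\end{equation}
The next lemma is a version of the criterion of Choquet-Bruhat and Cotsakis \cite{CBC02}. A shift is allowed in it.

\begin{lem}\label{lem:complete}
Let $\bg$ be a vacuum metric on $[t_1,\infty)\times M$ with spacelike slices, whose lapse lies between two positive constants. Suppose that $Nk(v,v)-dN(v)$ is bounded above by an integrable function of $t$, for all $v$ tangent to the slices with $|v|\leq1$. Then $\bg$ is future causally geodesically complete, and it is the entire future of $M_{t_1}$ in the MGHD.
\end{lem}

\begin{proof}
Write the velocity of a future directed causal geodesic as $E(\nu+v)$ with $|v|\leq1$. Then $\frac{d}{dt}\log E=Nk(v,v)-dN(v)$. So $E$ is bounded, and the affine parameter $\int NE^{-1}dt$ diverges. Every point to the future of $M_{t_1}$ in the MGHD lies on a timelike geodesic starting on $M_{t_1}$, which gives the last claim.
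\end{proof}

\subsection{Universality of the gauge condition}

\begin{prop}\label{prop:slice}
Under the assumptions of Theorem \ref{thm:stab}, the MGHD contains a smooth CMC Cauchy hypersurface whose induced data satisfy
\[
\|g_1-\gamma\|_s+\|k_1+\sqrt{1-\kappa}\,\gamma\|_{s-1}\leq C\delta .
\]
\end{prop}

\begin{proof}
Solve the Einstein equations in wave gauge relative to the background on $I\times M$, where $I$ is a fixed small compact interval around $t_0$. Let $\bv$ be the difference between the solution and the background, and let $\hat\nabla$ be the connection of $dt^2+\gamma$. By the local theory, $\bv$ is smooth and $\|\hat\nabla^j\bv\|_{s-j}\leq C\delta$ on every slice, for $j\leq s$. By the product estimates, the commuted equation gives
\begin{equation}\label{commuted}
\|\bg^{\mu\nu}\hat\nabla_\mu\hat\nabla_\nu\hat\nabla^j\bv\|_0\leq C\delta\qquad (j\leq s-1).
\end{equation}

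\emph{Traces.} Fix a small $\rho>0$. Let $\phi$ be smooth with $\|\phi\|_{s+1}\leq\rho$, and let $v_j$ be $\hat\nabla^j\bv$ evaluated along the graph $t=t_0+\phi$. This graph is uniformly spacelike. We apply the energy identity for \eqref{commuted} between the first slice of $I\times M$ and the graph, and obtain $\|v_j\|_0\leq C\delta$ for $j\leq s$. Only the $C^1$-norm of $\phi$ enters here. By the chain rule,
\[
\|v_j\|_{s-j}\leq C\|v_j\|_0+C(1+\|D\phi\|_{s-1})\|v_{j+1}\|_{s-j-1}.
\]
Descending induction on $j$ gives
\begin{equation}\label{trace}
\|v_j\|_{s-j}\leq C\delta\qquad(0\leq j\leq s).
\end{equation}

\emph{The CMC equation.} The mean curvature $\tau[\phi]$ of the graph is affine in $D^2\phi$. The leading coefficients are smooth functions of $(\phi,D\phi,v_0)$, and the remaining term is a smooth function of $(\phi,D\phi,v_0,v_1)$. By \eqref{var} and \eqref{trace},
\begin{equation}\label{tauexp}
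\big\|\tau[\phi]+n\sqrt{1-\kappa}+(\Delta_\gamma+n\kappa)\phi\big\|_{s-1}\leq C(\delta+\|\phi\|_{s+1}^2).
\end{equation}
For $\theta\in[0,1]$ consider the problem
\[
\tau[\phi]=(1-\theta)\tau[0]+c,\qquad \int_M\phi\,d\mu_\gamma=0,\qquad c\in\R .
\]
By Lemma \ref{lem:iso} and \eqref{tauexp}, every solution with $\|\phi\|_{s+1}\leq\rho$ satisfies $\|\phi\|_{s+1}\leq C\delta<\rho$, once $\rho$ and then $\delta_0$ are small. Let $\Theta$ be the set of $\theta$ for which such a smooth solution exists. It contains $0$. It is closed, by the embedding $H^{s+1}\subset C^{2,\alpha}$ and Schauder theory.

At a solution, the linearization of $\tau[\cdot]$ differs from $-(\Delta_\gamma+n\kappa)$ by an operator whose first and second order coefficients are $O(\delta)$ in $C^0$. Its zeroth order coefficient involves $v_2$ and is $O(\delta)$ in $H^{s-2}$. The difference therefore has norm $O(\delta)$ as a map $H^2\to L^2$. By Lemma \ref{lem:iso}, elliptic regularity and the implicit function theorem, $\Theta$ is open. Hence $1\in\Theta$.

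The induced metric is a smooth function of $(\phi,D\phi,v_0)$, and the second fundamental form depends in addition on $(D^2\phi,v_1)$. The estimate now follows from \eqref{trace}.
\end{proof}

\section{A family of initial data without CMC foliation}\label{sec:dS}

In this section $n\geq3$ and $\gamma$ is the round metric on $S^n$. We write de Sitter space as
\[
\bg_0=\Omega^{-2}\bar\bg_0,\qquad \bar\bg_0=-d\eta^2+\gamma,\qquad \Omega=\sin\eta,\qquad 0<\eta<\pi,
\]
with future infinity at $\eta=0$. Unless stated otherwise, $\nabla$ is the connection of $\bar\bg_0$, and spacetime tensors are measured with $d\eta^2+\gamma$.

Let $P_\pm$ be antipodal points, and let $Y$ be the first spherical harmonic with $Y(P_\pm)=\pm1$ and $|Y|\le1$. The vector field
\[
Z=\sin\eta\,Y\partial_\eta-\cos\eta\,DY
\]
is Killing for $\bg_0$, and $\cL_Z\bar\bg_0=2\cos\eta\,Y\bar\bg_0$.

Near each pole we use flat coordinates $(x,z)\in\R_+\times\R^n$. If $\theta$ is the distance to the pole, then
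\begin{equation}\label{flatcoord}
x=\frac{2\sin\eta}{\cos\eta+\cos\theta},\qquad |z|=\frac{2\sin\theta}{\cos\eta+\cos\theta},
\end{equation}
and $z/|z|$ is the direction from the pole. In the coordinates around $P_\pm$,
\[
\bg_0=x^{-2}(-dx^2+dz^2),\qquad Z=\pm(x\partial_x+z\cdot\partial_z).
\]

\subsection{A linear wave packet}

For a TT tensor $T\in C_c^\infty(\R^n)$ put
\[
h(x,z)=\frac{x^n}{|B^n|}\int_{B^n}T(z+x\zeta)\,d\zeta ,
\]
where $B^n$ is the unit ball. Then $x^{-n}h$ is smooth up to $x=0$, where it equals $T$. Moreover $h(x,\cdot)$ is TT and is supported within distance $x$ of the support of $T$. Its Fourier transform is $|\zeta|^{-n}\mathcal J(x|\zeta|)\hat T(\zeta)$, where $\mathcal J(r)=c_nr^{n/2}J_{n/2}(r)$ solves $\mathcal J''-\frac{n-1}r\mathcal J'+\mathcal J=0$. Hence
\begin{equation}\label{wave}
\partial_x^2h-\frac{n-1}{x}\partial_xh=\Delta h .
\end{equation}
This says that $x^{-2}h_{ij}dz^idz^j$ solves the Einstein equations linearized at $\bg_0$. We define
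\[
G(x)=-x^{1-n}\int_{\R^n}\langle\partial_xh,\ z\cdot\partial_zh\rangle\,dz .
\]
This function is smooth on $[0,\infty)$, and $G(0)=0$.

\begin{lem}\label{lem:G}
One can choose $T$ such that $G$ is strictly increasing on some interval $[0,x_0]$ and $G(x_1)>G(x_2)$ for some $0<x_1<x_2$.
\end{lem}

\begin{proof}
By \eqref{wave} and integration by parts,
\[
G'(x)=\frac12x^{1-n}\int_{\R^n}\big(n|\partial_xh|^2-(n-2)|\partial_zh|^2\big)dz .
\]
This is positive for small $x>0$ whenever $T\neq0$. Up to a positive constant, $G'(1)$ equals
\[
\int_{\R^n}|\zeta|^{2-2n}\big(n\mathcal J'(|\zeta|)^2-(n-2)\mathcal J(|\zeta|)^2\big)|\hat T(\zeta)|^2d\zeta .
\]
The function $\mathcal J$ vanishes at $0$ and has positive zeros. So there is $r_0>0$ with $\mathcal J'(r_0)=0$, and then $\mathcal J(r_0)\neq0$. The weight in the integral is thus negative near $|\zeta|=r_0$. Let
\[
v=(\zeta_2,-\zeta_1,0,\dots,0),\qquad v'=(\zeta_1\zeta_3,\zeta_2\zeta_3,-\zeta_1^2-\zeta_2^2,0,\dots,0),
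\]
and $P(\zeta)=v\otimes v'+v'\otimes v$. The vectors $\zeta,v,v'$ are mutually orthogonal, so $T=P(\partial)\varphi$ is TT for every real function $\varphi$. Also $P(\pm r_0e_1)\neq0$. Hence $G'(1)<0$ if $\varphi$ is a nonzero real Schwartz function with $\hat\varphi$ supported near $\pm r_0e_1$. By density the same holds for some $\varphi\in C_c^\infty$.
\end{proof}

We fix such a $T$ and a number $L>0$ with
\begin{equation}\label{L}
L^2G(x_0)>\max_{[0,x_2]}G .
\end{equation}
Put $h^+=h$, $h^-=Lh$ and $\eta_0=1/4$. For a large integer $\omega$ define a tensor $\bh$ on $[0,\eta_0]\times S^n$ by
\[
\bh=\Omega^2x^{-2}\,h^\pm_{ij}(\omega x,\omega z)\,dz^idz^j\qquad\text{near }P_\pm ,
\]
and by zero elsewhere. Since $|z|-x=2\tan\frac{\theta-\eta}2$, the two pieces are supported in the disjoint sets $\{\theta\leq\eta+C/\omega\}$. Thus $\eta^{-n}\bh$ is smooth, and $\Omega^{-2}\bh$ solves the linearized equations.

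\subsection{Construction of the spacetimes}

We use the following formal result, see \cite[Chapter 4]{FG12} and \cite[Theorems 2 and 3]{Re04}. For every TT tensor $T$ on flat $\R^n$ there is a unique formal power series solution of $\ric(\bg)=n\bg$ of the form
\[
x^{-2}\Big(-dx^2+dz^2+x^nT+\sum_{j>n}x^j\gamma_j\Big),
\]
where the $\gamma_j$ are symmetric $2$-tensors on $\R^n$. They are determined recursively, as universal polynomials without constant term in $T$ and its derivatives. No logarithms occur, because the boundary metric is flat.

We pass from formal to true solutions by the method of \cite{Hi23}. We include the argument because we need the dependence on the amplitude.

\begin{lem}\label{lem:exist}
Fix $\omega$. For all small $\eps>0$ there is a smooth vacuum metric $\bg=\Omega^{-2}\bar\bg$ on $(0,\eta_0]\times S^n$ with
\[
\bar\bg=\bar\bg_0+\eps\bp,\qquad \bp=\bh+\eps\br,\qquad |\nabla^j\br|\leq C_\omega\eta^{n-j}\quad(j\leq2).
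\]
Here $C_\omega$ does not depend on $\eps$. Near $\eta=\eta_0$, the tensor $\br$ is bounded in every $C^l$, uniformly in $\eps$.
\end{lem}

\begin{proof}
Near $P_\pm$ take the formal solution whose coefficient of $x^n$ is that of $\eps h^\pm(\omega x,\omega z)$. Its coefficients are polynomials in $\eps$, and they are supported where this leading coefficient is. The terms linear in $\eps$ obey the linearized recursion, so they form the Taylor series of $\eps h^\pm(\omega x,\omega z)$. Replace these terms by the function itself, and truncate the others at a large order $m$. This gives a metric $\bg'=\Omega^{-2}\bar\bg'$ for which
\[
\eps^{-2}\eta^{-n}(\bar\bg'-\bar\bg_0-\eps\bh)\qquad\text{and}\qquad \eps^{-2}\eta^{2-m}\big(\ric(\bg')-n\bg'\big)
\]
are smooth up to $\eps=0$ and $\eta=0$.

We look for $\bar\bg=\bar\bg'+\bv$ solving the reduced equation
\[
\ric(\bg)-n\bg-\tfrac12\cL_W\bg=0,\qquad W^\mu=\bg^{\alpha\beta}\big(\Gamma[\bg]-\Gamma[\bg']\big)^\mu_{\alpha\beta}.
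\]
It takes the form
\[
\bar\bg^{\alpha\beta}\nabla_\alpha\nabla_\beta\bv=\eta^{-1}\mathcal A\,\nabla\bv+\eta^{-2}\mathcal B\,\bv+\mathcal Q(\nabla\bv,\nabla\bv)+\eps^2\eta^{m-2}\mathcal F .
\]
The coefficients are smooth functions of the point, of $\eps$ and of $\bv$, up to $\eta=0$. At $\eta=0$ and $\bv=0$, the coefficients $\mathcal A$ and $\mathcal B$ are built from $\gamma$ and $d\eta$ alone. These leading parts are therefore parallel and depend only on $n$. What remains of the first three terms on the right is a smooth function of $(\bv,\eta^{-1}\bv,\nabla\bv)$ that vanishes at the origin.

Let $\mathcal E_l(\eta)$ be the square root of the standard wave energy of $\bv$, commuted with up to $l$ spatial derivatives, with the term $\eta^{-2}\|\bv\|_l^2$ added. Thus $\mathcal E_l$ is equivalent to $\|\nabla\bv\|_l+\eta^{-1}\|\bv\|_l$. Fix $l_0>n/2+1$. As long as $\eps$ and $\mathcal E_{l_0}$ are small, the Moser estimates give, for all $l\geq l_0$,
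\[
\mathcal E_l'\leq\Big(\frac{C_0}{\eta}+C_l\Big)\mathcal E_l+C_l\,\eps^2\eta^{m-2}.
\]
The constant $C_0$ comes from the leading parts and depends only on $n$. The constants $C_l$ may depend on $\omega$ and $m$. Choose $m>C_0+n+2$.

For small $\eps$, the solution with zero data at $\eta=\eta_1$ then exists on $[\eta_1,\eta_0]$. It satisfies $\mathcal E_l\leq C_l\eps^2\eta^{m-1}$ for all $l$, uniformly in $\eta_1$. As $\eta_1\to0$, a subsequence converges to a smooth solution with the same bounds. Higher $\eta$-derivatives are estimated from the equation.

By the Bianchi identity, $W$ satisfies a homogeneous wave equation with the same singular structure. Its energy obeys $\mathcal E'\leq(C_0/\eta+C)\mathcal E$, provided $C_0=C_0(n)$ was taken large enough, and it is $O(\eta^{m-1})$. Hence $W=0$, and $\bg$ is a vacuum metric.
\end{proof}

By Cauchy stability, the MGHD of $\{\eta=\eta_0\}$ contains, to the past of this slice, a Cauchy hypersurface whose data tend to $(\gamma,0)$ in every $H^l$ as $\eps\to0$. For each $\omega$ we now fix $\eps=\eps(\omega)\leq\omega^{-2}$ so small that these data are $\omega^{-1}$-close to $(\gamma,0)$ in $H^\omega$ and
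\begin{equation}\label{small}
|\nabla^j(\eps\bp)|+|\nabla^j(\eps\br)|\leq\omega^{-2}\eta^{n-j}\qquad(j\leq2).
\end{equation}
These are the data of Theorem \ref{thm:dS}.

In the time $t=\mathrm{arcsinh}(\cot\eta)$, the lapse of $\bg$, its gradient and the second fundamental form differ from their de Sitter values by $O(e^{-nt})$. By Lemma \ref{lem:complete}, $(0,\eta_0]\times S^n$ is the entire future of $\{\eta=\eta_0\}$ in the MGHD.

\subsection{A gradient estimate}

A CMC hypersurface of class $C^2$ is smooth by elliptic regularity. The next estimate needs no lower bound for $\min\phi$ and no a priori bound on the tilt of the graph.

\begin{lem}\label{lem:grad}
There are $\xi_0,C>0$, depending only on $n$, with the following property. Let $\bg=\Omega^{-2}\bar\bg$ be a vacuum metric with $|\nabla^j(\bar\bg-\bar\bg_0)|\leq\mu\eta^{n-j}$ for $j\leq2$. Let $\cS=\{\eta=\phi\}$ be a spacelike CMC graph over $S^n$, and put $\xi=\max\phi$. If $\mu\leq\xi\leq\xi_0$, then $|D\phi|\leq C\xi$.
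\end{lem}

\begin{proof}
In this proof $\nabla$ is the connection of $\bg$, while $\nabla^\cS$ and $\Delta$ refer to the induced metric. Put
\[
f=\cot\eta,\qquad \Pi=\nabla^2f+f\bg,\qquad \rho^2=-\bg(\nabla f,\nabla f).
\]
In de Sitter space $\Pi=0$ and $\rho=1/\sin\eta$. In our case $\rho\sin\eta=1+O(\mu\eta^n)$. The components of $\Pi$ and $\nabla\Pi$ are $O(\mu\eta^{n-1})$ in an orthonormal frame adapted to the level sets of $\eta$.

On $\cS$ let $K=-k$, so that $\tr K=nH$. Define $w\geq1$ by $\nu(f)=\rho w$. Then $|\nabla^\cS f|^2=\rho^2(w^2-1)$. In the adapted frame, $\nu$ and the unit tangent vectors of $\cS$ have components $O(w)$. The Hessian of $f|_\cS$ is $-f\bg+\rho wK+\Pi$, so
\begin{equation}\label{Deltaf}
\Delta f=-nf+nH\rho w+O(\mu\phi^{n-1}w^2).
\end{equation}
At the minimum of $\phi$ this gives $H\leq\cos\phi+C\mu\phi^n<1$. At the maximum it gives $H\geq\cos\xi-C\mu\xi^n\geq\frac12$. Consequently the function $U=\rho w-Hf$ is positive, and
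\begin{equation}\label{U}
C^{-1}(w-H+\phi^2)\leq\phi\,U\leq C(w-H+\phi^2).
\end{equation}

We have $dU=\mathring K(\nabla^\cS f,\cdot)+\Pi(\nu,\cdot)$, and $\diver\mathring K=0$ by the momentum constraint. With an orthonormal frame $e_i$ of $\cS$ we get
\[
\Delta U=\rho w|\mathring K|^2+2\langle\mathring K,\Pi\rangle+H\,\tr_\cS\Pi+nH\,\Pi(\nu,\nu)+\sum_i(\nabla_{e_i}\Pi)(\nu,e_i).
\]
Completing the square in $\mathring K$ yields
\begin{equation}\label{DeltaU}
\Delta U\geq-C\mu\phi^{n-1}w^3 .
\end{equation}

Now let $\Psi=c_0(\tan\phi/\tan\xi)^{n-2}$, which takes values in $(0,c_0]$. Since $\rho/f=1+O(\phi^2)$, equation \eqref{Deltaf} gives
\begin{align*}
\Delta\Psi&=(n-2)\Psi\big[n(1-Hw)+(n-1)(w^2-1)+O(\phi^2w^2)\big]\\
&\geq(n-2)\Psi\big[w(w-H)-C\phi^2w^2\big].
\end{align*}
Here we used the identity
\[
n(1-Hw)+(n-1)(w^2-1)=n(1-H)w+(w-1)\big((n-1)w-1\big)
\]
and $n\geq3$. We also have $|\nabla^\cS\Psi|^2\leq Cc_0\Psi\,w(w-H)$. Fix $c_0$ so small that this is at most $\frac12\Psi\,w(w-H)$.

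At a maximum point of $\log U+\Psi$ we have $0\geq U^{-1}\Delta U-|\nabla^\cS\Psi|^2+\Delta\Psi$. We use \eqref{DeltaU}, the bound $\Psi\geq C^{-1}(\phi/\xi)^{n-2}$ and $\mu\xi^{n-2}\leq\xi^2$. At that point they give
\[
w-H\leq C\phi^2w+C\xi^2\,\frac{\phi w^2}{U}.
\]
If $w\geq2$ there, then by \eqref{U} the right side is at most $C\phi^2w$, while the left side is at least $w/2$. This is impossible for small $\xi_0$. So $w<2$, and \eqref{U} gives $U\leq C\xi+C\xi^2/U$, that is, $U\leq C\xi$.

As $\Psi$ is bounded, $U\leq C\xi$ on all of $\cS$. By \eqref{U}, $w-1\leq C\xi^2$ everywhere. If $\bar g$ is the metric induced by $\bar\bg$, this means $|d\phi|_{\bar g}\leq C\xi$. Since $\bar g\leq2\gamma$, the lemma follows.
\end{proof}

\subsection{The balancing condition}

\begin{lem}\label{lem:balance}
Fix $0<c_1<c_2$. Let $\cS=\{\eta=\phi\}$ be a spacelike CMC graph in the spacetime with parameter $\omega$, such that $c_1\leq\omega\max\phi\leq c_2$. Put $\alpha_\pm=\omega\phi(P_\pm)$. Then, as $\omega\to\infty$ and uniformly in $\cS$,
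\begin{equation}\label{balance}
G(\alpha_+)=L^2G(\alpha_-)+o(1),\qquad \omega\max\phi\leq\alpha_++\alpha_-+o(1).
\end{equation}
\end{lem}

\begin{proof}
All constants below are independent of $\omega$ and $\cS$. We identify $\cS$ with $S^n$. By \eqref{small} and Lemma \ref{lem:grad}, we have $|D\phi|\leq C/\omega$. So the metric $\bar g$ induced by $\bar\bg$ equals $\gamma+O(\omega^{-2})$. The unit normal of $\cS$ for $\bar\bg$ that points towards increasing $\eta$ is
\[
\bar\nu=-\bar w\,\mathrm{grad}_{\bar\bg}(\eta-\phi),\qquad \bar w=1+O(\omega^{-2}).
\]
Let $\bar K=\frac12\cL_{\bar\nu}\bar\bg|_{T\cS}$, and let $S$ be its $\bar g$-trace-free part. We use the weighted norm $\|A\|_*^2=\int_\cS\Omega^{1-n}|A|^2d\mu_{\bar g}$.

\emph{Step 1: an integral identity.} By the momentum constraint and conformal covariance, $\Omega^{1-n}S$ is TT for $\bar g$. Let $X$ be a vector field with $\cL_X\bar\bg_0=2\psi\bar\bg_0$. Along $\cS$ write $X=X^\top+N_X\bar\nu$, so that $N_X=\bar w\,d(\eta-\phi)(X)$. On $T\cS$ we have
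\[
\tfrac12\cL_{X^\top}\bar g+N_X\bar K=\tfrac12\cL_X\bar\bg=\psi\bar g+\tfrac\eps2(\cL_X-2\psi)\bp .
\]
Pairing with $\Omega^{1-n}S$ and integrating gives
\begin{equation}\label{identity}
\int_\cS\Omega^{1-n}\Big\langle S,\ N_XS-\frac\eps2(\cL_X-2\psi)\bp\Big\rangle d\mu_{\bar g}=0 .
\end{equation}

\emph{Step 2: the perturbation along $\cS$.} For $\eta\leq c_2/\omega$, the tensor $\bh$ is supported over two balls $B_\pm$ of radius $C/\omega$ around $P_\pm$. Put
\[
\chi=\mathbf 1_{B_+\cup B_-}+\omega^{-n},\qquad e=(\omega\phi)^{n-1}\chi .
\]
Then $e\leq C\chi$, $\|\chi\|_0\leq C\omega^{-n/2}$ and $\|e\|_*\leq C\omega^{-1/2}$.

Let $y$ be the stereographic coordinate on $B_\pm$, that is, the value of $z$ at $\eta=0$. Over $B_\pm$, formula \eqref{flatcoord} shows that $x=\eta(1+O(\omega^{-2}))$ and $z=y+O(\omega^{-3})$. The forms $(dx,dz)$ agree with $(d\eta,dy)$ up to $O(\omega^{-2})$, and their covariant derivatives are $O(\omega^{-1})$. The gradient bound gives $\omega\phi=\alpha_\pm+O(\omega^{-1})$ on $B_\pm$. Together with \eqref{small}, this yields along $\cS$
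\begin{equation}\label{pbounds}
|\bp|+\omega^{-1}|\nabla\bp|+|(\nabla\bp)(\partial_\eta,\cdot)|\leq Ce .
\end{equation}
In the last term, $\partial_\eta$ is inserted into one of the two slots of $\bp$.

Let $\sigma=\frac\eps2\cL_{\partial_\eta}\bp|_{T\cS}$, so that $|\sigma|\leq C\eps\omega e$. The tensor $x^{1-n}\partial_xh^\pm$ is smooth up to $x=0$ and is TT on $\R^n$ for each $x$. Therefore
\begin{equation}\label{Xi}
\Omega^{1-n}\sigma=\Xi+O(\eps\omega^{n-1}\chi),
\end{equation}
where $\Xi$ is supported in $B_+\cup B_-$ and is given on $B_\pm$ by
\[
\Xi=\frac\eps2\,\omega^n\Big(1+\frac{|y|^2}4\Big)^{n-2}\big(x^{1-n}\partial_xh^\pm_{ij}\big)(\alpha_\pm,\omega y)\,dy^idy^j .
\]
By conformal covariance, $\Xi$ is exactly TT for $\gamma$. Moreover $\|\Xi\|_0\leq C\eps\omega^{n/2}$.

\emph{Step 3: $\cS$ is almost round.} Take $X=\partial_\eta$ in \eqref{identity}. This gives
\begin{equation}\label{first}
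\int_\cS\Omega^{1-n}\big(\bar w|S|^2-\langle S,\sigma\rangle\big)d\mu_{\bar g}=0 .
\end{equation}
Hence $\|S\|_*\leq C\|\sigma\|_*\leq C\eps\omega^{1/2}$. Since $\Omega\leq c_2/\omega$ on $\cS$, we also get $\|S\|_0+\|\sigma\|_0\leq C\eps\omega^{1-n/2}$.

The form $\bar K$ is $-\bar w$ times the $\bar\bg$-Hessian of $\eta-\phi$. By \eqref{pbounds} and the formula for the difference of two Levi-Civita connections,
\[
\bar K=\bar w\big(D^2\phi+\sigma+O(\eps e)\big).
\]
Choose $\vartheta\in[\min\phi,\max\phi]$ such that $F=\sin(\phi-\vartheta)$ has mean zero on $(S^n,\gamma)$, and put $A=D^2F+F\gamma$. Then
\[
A=\cos(\phi-\vartheta)D^2\phi+F(\gamma-d\phi^2),\qquad \gamma-d\phi^2=\bar g+O(\eps e).
\]
We insert this into $\bar K$ and take the $\bar g$-trace-free part. By \eqref{Xi} the trace of $\sigma$ is $O(\eps e)$. With $\mathring A$ the $\gamma$-trace-free part of $A$, we obtain
\begin{equation}\label{S}
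S=\mathring A+\sigma+O(\omega^{-2}|A|+\eps\chi).
\end{equation}

For a normalized eigenfunction of $-\Delta_\gamma$ with eigenvalue $\lambda\geq n$ in place of $F$, the Bochner formula gives $\|\mathring A\|_0^2=\frac{n-1}n\lambda(\lambda-n)$, while $\|\tr A\|_0^2=(\lambda-n)^2$. Different eigenspaces are orthogonal for both forms. Let $F_1$ be the projection of $F$ to the first spherical harmonics. It follows that $\|A\|_0+\|F-F_1\|_0\leq C\|\mathring A\|_0$. Thus \eqref{S} implies, for large $\omega$,
\begin{equation}\label{A}
\|A\|_0+\|F-F_1\|_0\leq C\eps\omega^{1-n/2}.
\end{equation}

The functions $\omega(F-F_1)$ are uniformly Lipschitz and tend to zero in $L^2$, so they tend to zero uniformly. Hence $\omega\phi=\omega\vartheta+\omega F_1+o(1)$. As $F_1$ is odd, the sum of the values of $\omega\phi$ at any two antipodal points is $\alpha_++\alpha_-+o(1)$. Since $\phi>0$, the second claim in \eqref{balance} follows.

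\emph{Step 4: $S$ is close to $\sigma$.} Since $\Xi$ is TT, $\int\langle\Xi,\mathring A\rangle_\gamma d\mu_\gamma=0$. By \eqref{Xi}, \eqref{S} and \eqref{A},
\begin{multline*}
\Big|\int_\cS\Omega^{1-n}\langle\sigma,S-\sigma\rangle d\mu_{\bar g}\Big|
\leq C\eps\omega^{n-1}\|\chi\|_0\|S-\sigma\|_0\\
+C\|\Xi\|_0\big(\omega^{-2}\|A\|_0+\omega^{-2}\|S-\sigma\|_0+\eps\|\chi\|_0\big)\leq C\eps^2 .
\end{multline*}
By \eqref{first}, $\int_\cS\Omega^{1-n}\langle S,S-\sigma\rangle d\mu_{\bar g}=O(\omega^{-2}\|S\|_*^2)=O(\eps^2)$. Subtracting, we find
\begin{equation}\label{close}
\|S-\sigma\|_*\leq C\eps .
\end{equation}

\emph{Step 5: the Killing field.} Take $X=Z$ and $\psi=\cos\eta\,Y$ in \eqref{identity}. Here
\[
N_Z=\bar w\big(Y\sin\phi+\cos\phi\,\langle DY,D\phi\rangle\big).
\]
This is $O(\omega^{-1})$ everywhere, and it equals $\pm\phi+O(\omega^{-2})$ on $B_\pm$. Near $P_\pm$ we have
\[
(\cL_Z-2\psi)\bh=\Omega^2\cL_Z(\Omega^{-2}\bh)=\pm\Omega^2x^{-2}\big(x\partial_xh^\pm_{ij}+z\cdot\partial_zh^\pm_{ij}\big)(\omega x,\omega z)\,dz^idz^j .
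\]
Together with \eqref{small}, this gives $|(\cL_Z-2\psi)\bp|\leq Ce$. By \eqref{close}, replacing $S$ by $\sigma$ in \eqref{identity} therefore causes an error $O(\eps^2\omega^{-1/2})$.

On $B_\pm$ the terms containing $x\partial_xh^\pm$ cancel, and
\[
N_Z\sigma-\frac\eps2(\cL_Z-2\psi)\bp=\mp\frac\eps2\big(z\cdot\partial_zh^\pm_{ij}\big)(\alpha_\pm,\omega y)\,dy^idy^j+O(\eps\omega^{-1}).
\]
Outside the two balls the left side is $O(\eps\omega^{-n})$. We pair with \eqref{Xi} and integrate in the variable $\omega y$. The result is
\[
\frac{\eps^2}4\big(G(\alpha_+)-L^2G(\alpha_-)\big)=O(\eps^2\omega^{-1/2}),
\]
which is the first claim in \eqref{balance}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dS}}

Suppose that, for arbitrarily large $\omega$, a CMC foliation covers $(0,\eta_0]\times S^n$. Its leaves are disjoint connected Cauchy hypersurfaces, so they are totally ordered in time.

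For $0<\alpha<\eta_0$ let $\phi_\alpha$ be the height function of the leaf through $(\alpha,P_+)$, truncated at $\eta_0$. For each $p\in S^n$, the function $\alpha\mapsto\phi_\alpha(p)$ is nondecreasing. It has no jumps and tends to zero as $\alpha\to0$, because every point $(\eta,p)$ lies on a leaf and every leaf meets the timelike curve through $(\eta_0,P_+)$ that is vertical in our region. By Dini's theorem, $\alpha\mapsto\phi_\alpha$ is continuous with values in $C^0$ and tends to zero uniformly as $\alpha\to0$.

We apply Lemma \ref{lem:balance} with $c_1=\min(x_0,x_1)$ and $c_2=x_0+x_2+1$. Increase $\alpha$ from zero until $\omega\max\phi_\alpha=c_2$. Along the way $\alpha_+$ and $\alpha_-$ increase continuously from zero. By \eqref{balance}, at the end $\alpha_++\alpha_->x_0+x_2$ if $\omega$ is large. So there is a first leaf on which $\alpha_-=x_0$ or $\alpha_+=x_2$.

If $\alpha_-=x_0$ on this leaf, then $\alpha_+\leq x_2$, and \eqref{balance} contradicts \eqref{L} for large $\omega$. Hence $\alpha_+=x_2$ and $\alpha_-<x_0$ on it. Let $\alpha_-'\leq\alpha_-$ be the corresponding value on the leaf with $\alpha_+=x_1$. Since $G$ is increasing on $[0,x_0]$,
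\[
G(x_1)=L^2G(\alpha_-')+o(1)\leq L^2G(\alpha_-)+o(1)=G(x_2)+o(1).
\]
This contradicts Lemma \ref{lem:G}. Thus no such foliation exists when $\omega$ is large. \qed

\section{Nonlinear stability}\label{sec:stab}

From now on $(M,\gamma)$ and $s$ are as in Theorem \ref{thm:stab}, and $t\geq t_0$.

\subsection{The flow in rescaled variables}

Consider a foliation by CMC hypersurfaces with zero shift. We write
\[
\tilde g=a^2g,\qquad k=a\Sigma-Ha^2g,\qquad u=g-\gamma ,
\]
and we normalize time by $\overline N=1$. Here the bar denotes the mean value with respect to $g$. We also put
\begin{gather*}
\beta=a^2(H-H_0),\qquad q=a^2(1-H^2)=\kappa-(H+H_0)\beta,\\
\lambda=NH-H_0=(N-1)H+a^{-2}\beta .
\end{gather*}
With all contractions taken with $g$, equations \eqref{ADM} and \eqref{var} become
\begin{align}
R(g)&=n(n-1)q+|\Sigma|^2,\qquad \diver_g\Sigma=0,\label{constr}\\
na^2\dot H&=\Delta_gN+(nq-|\Sigma|^2)N,\label{lapse}\\
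\partial_tu&=-2a^{-1}N\Sigma+2\lambda g,\label{evu}\\
\partial_t\Sigma&=-(n-1)H_0\Sigma-(n-2)\lambda\Sigma+a^{-1}\big(N\mathring\ric(g)-\mathring\nabla^2N-2N\Sigma^2\big).\label{evS}
\end{align}
Here $(\Sigma^2)_{ij}=\Sigma_{il}\Sigma^l_j$. The mean value of \eqref{lapse} gives
\begin{equation}\label{evb}
a^2\dot H=q-\tfrac1n\overline{N|\Sigma|^2},\qquad \dot\beta=-a^{-2}\beta^2-\tfrac1n\overline{N|\Sigma|^2}.
\end{equation}

For $m\geq s$ we define
\begin{gather*}
\bK_m=\sum_{j=0}^{m-1}\int_M|D^j\Sigma|^2d\mu_\gamma,\\
\bE_m=\beta^2+\|u\|_0^2+\bK_m+\frac14\sum_{j=0}^{m-1}\int_Mg^{bc}\langle D_bD^ju,D_cD^ju\rangle\,d\mu_\gamma .
\end{gather*}
In these sums the two indices of $\Sigma$ and $u$ are contracted with $g$, and the indices of $D^j$ with $\gamma$. We work in the regime $\bE_s\leq\varepsilon^2$, with $u$ small in $C^0$, for a small fixed $\varepsilon$. There $\bE_m$ is equivalent to $\beta^2+\|u\|_m^2+\|\Sigma\|_{m-1}^2$.

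\subsection{Elliptic system and local existence}

\begin{lem}\label{lem:lapse}
If $\varepsilon$ is small, there is a unique function $N$ with $\overline N=1$ for which the right side of \eqref{lapse} is constant. It satisfies
\begin{gather*}
\|N-1\|_{j+2}\leq C\|\Sigma\|_{s-1}\|\Sigma\|_j\qquad(0\leq j\leq s-1),\\
\|N-1\|_{m+1}\leq C_m\bE_m^{1/2}\qquad(m\geq s).
\end{gather*}
In particular $N>0$, and $\|\lambda\|_s\leq C(\bK_s+a^{-2}|\beta|)$.
\end{lem}

\begin{proof}
For $v=N-1$ the problem reads
\[
(\Delta_g+nq-|\Sigma|^2)v-c=|\Sigma|^2,\qquad \overline v=0,\qquad c\in\R .
\]
For $j\leq s-1$ the left sides define an operator $H^{j+2}\times\R\to H^j\times\R$. Up to the normalization of the integral, it is $O(\varepsilon)$-close to the isomorphism of Lemma \ref{lem:iso}. This proves unique solvability and the first estimate. In particular $v$ is bounded in $C^2$. The second estimate follows by differentiating the equation and using the Moser estimates.
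\end{proof}

\begin{lem}\label{lem:local}
Let $M_{t_1}$ be a smooth CMC Cauchy hypersurface of the MGHD with $\bE_s(t_1)<\varepsilon^2$. Then it is a leaf of a locally unique smooth CMC foliation $M_t$, defined for $t$ near $t_1$, with zero shift and $\overline N=1$.
\end{lem}

\begin{proof}
Consider normal graphs $\phi$ over $M_{t_1}$ and the map $(\phi,c)\mapsto(\tau[\phi]-c,\overline\phi)$. By \eqref{var}, its linearization at $\phi=0$ is, up to constant factors, the isomorphism in the proof of Lemma \ref{lem:lapse}. The implicit function theorem gives a unique smooth curve of CMC graphs, parametrized by $\overline\phi$. Its initial velocity is the positive function $N$ of Lemma \ref{lem:lapse}, so the graphs foliate a neighbourhood of $M_{t_1}$. We reparametrize them to achieve $\overline N=1$, and transport the coordinates along the normals.
\end{proof}

\subsection{Energy estimate}

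\begin{lem}\label{lem:energy}
If $\varepsilon$ is small, then as long as $\bE_s\leq\varepsilon^2$,
\[
\partial_t\bE_s+\tfrac12\bK_s\leq Ca^{-1}\bE_s,\qquad \partial_t\bE_m\leq C_m\bE_m\quad(m>s).
\]
\end{lem}

\begin{proof}
Let $m\geq s$. We write $\mathcal O$ for any term whose $L^2$-norm is at most $C_m\bE_m^{1/2}$. Put $V_l=g^{bc}(D_bu_{cl}-\frac12D_lu_{bc})$. Then
\[
R_{il}(g)=(n-1)\kappa\gamma_{il}-\tfrac12g^{bc}D_bD_cu_{il}+D_{(i}V_{l)}+J_{il},
\]
where $J$ is a smooth function of $(u,Du)$ that vanishes at the origin. We compute the trace of the Ricci tensor from \eqref{constr}. Since $|q-\kappa|\leq C|\beta|$, Lemma \ref{lem:lapse} gives
\[
N\mathring\ric(g)-\mathring\nabla^2N-2N\Sigma^2=N\big(-\tfrac12g^{bc}D_bD_cu+D_{(\cdot}V_{\cdot)}\big)+Q,\qquad \|Q\|_{m-1}\leq C_m\bE_m^{1/2}.
\]

For $j\leq m-1$ we have the commutator estimate
\[
\|D^j(fDw)-fDD^jw\|_0\leq C_m\big(\|f\|_{C^1}\|w\|_{m-1}+\|Df\|_{m-1}\|w\|_{C^0}\big).
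\]
We apply it with $f\in\{N,g^{-1},Ng^{-1}\}$ and $w\in\{Du,V,\Sigma\}$. From \eqref{evS}, \eqref{evu} and the momentum constraint we obtain
\begin{align}
\partial_tD^j\Sigma_{il}={}&-(n-1)H_0D^j\Sigma_{il}-(n-2)D^j(\lambda\Sigma_{il})\notag\\
&+a^{-1}N\big(-\tfrac12g^{bc}D_bD_cD^ju_{il}+D_{(i}D^jV_{l)}\big)+a^{-1}\mathcal O,\label{c1}\\
\partial_tD_bD^ju={}&-2a^{-1}ND_bD^j\Sigma+2D_bD^j(\lambda g)+a^{-1}\mathcal O,\label{c2}\\
g^{bi}D_bD^j\Sigma_{il}={}&\mathcal O .\label{c3}
\end{align}

Now differentiate $\bE_m$. The second order term in $u$ from \eqref{c1} and the first term of \eqref{c2} combine to
\[
-a^{-1}\int_MNg^{bc}\big(\langle D^j\Sigma,D_bD_cD^ju\rangle+\langle D_bD^j\Sigma,D_cD^ju\rangle\big)d\mu_\gamma .
\]
After one integration by parts this is $O(a^{-1}\bE_m)$, because $N$ and $g$ are bounded in $C^1$. In the term containing $V$ we move $D_i$ onto $D^j\Sigma$. By \eqref{c3} and $D^jV=\mathcal O$, this term is also $O(a^{-1}\bE_m)$. No gauge condition on $V$ is needed.

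The remaining contributions come from the damping term, the terms with $\lambda$, the derivative of $\beta^2$, and the derivative of the metrics used for contraction. By \eqref{evu}, the last of these is bounded by $C(a^{-1}+\|\lambda\|_{C^0})\bE_m$. For $m>s$, all of them are bounded above by $C_m\bE_m$, by \eqref{evb}, Lemma \ref{lem:lapse} and the Moser estimates. For $m=s$ we get more precisely
\begin{align*}
\partial_t\bE_s&\leq-2(n-1)H_0\bK_s+Ca^{-1}\bE_s+C\bE_s^{1/2}\big(\|\lambda\|_s+\bK_s\big)\\
&\leq-\big(2(n-1)H_0-C\varepsilon\big)\bK_s+Ca^{-1}\bE_s .
\end{align*}
By \eqref{bgfacts} we have $2(n-1)H_0\geq1-a^{-1}$. Since $\bK_s\leq\bE_s$, the claim follows once $C\varepsilon\leq\frac12$.
\end{proof}

\subsection{Improved decay}

\begin{lem}\label{lem:decay}
If $\bE_s\leq C\delta^2$ on $[t_0,\infty)$ and $\delta$ is small, then \eqref{decay} holds.
\end{lem}

\begin{proof}
Put $y=a\|\Sigma\|_{s-2}$. We have $\|\mathring\ric(g)\|_{s-2}+\|\lambda\|_s\leq C\delta$. So \eqref{evS} and Lemma \ref{lem:lapse} give
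\[
\dot y\leq-\big((n-2)H_0-C\delta\big)y+C\delta .
\]
Moreover $H_0\geq\frac34$ for $t\geq t_0+1$. This proves $y\leq C\delta$ if $n\geq3$.

If $n=2$, then $\mathring\ric(g)=0$, and \eqref{evS} reads $\partial_t(a\Sigma)=-\mathring\nabla^2N-2N\Sigma^2$. Lemma \ref{lem:lapse} with $j=s-2$ gives $\dot y\leq C\delta a^{-1}y$, and again $y\leq C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

Let $M_{t_0}$ be the hypersurface from Proposition \ref{prop:slice}. Since $a(t_0)=1$, we have $\bE_s(t_0)\leq C\delta^2$. Let $[t_0,t_+)$ be the maximal interval on which Lemma \ref{lem:local} continues the foliation with $\bE_s<\varepsilon^2$. By Lemma \ref{lem:energy}, \eqref{bgfacts} and Gronwall's inequality,
\begin{equation}\label{global}
\sup_{[t_0,t_+)}\bE_s+\int_{t_0}^{t_+}\bK_s\,dt\leq C\delta^2 .
\end{equation}
The right side is less than $\varepsilon^2/2$ if $\delta_0$ is small.

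Suppose that $t_+<\infty$. By Lemma \ref{lem:energy}, every $\bE_m$ stays bounded. The lapse depends smoothly on $(g,\Sigma,q)$, so the equations also bound all time derivatives. Thus the solution extends smoothly to $t=t_+$. Attaching a local development of the limiting data gives a globally hyperbolic development, which embeds into the MGHD. Lemma \ref{lem:local} now continues the foliation beyond $t_+$, a contradiction. Hence $t_+=\infty$. The estimate \eqref{bound} follows from \eqref{global} and Lemma \ref{lem:lapse}, and \eqref{decay} follows from Lemma \ref{lem:decay}.

For $|v|_{\tilde g}\leq1$ we have
\[
Nk(v,v)-dN(v)\leq Ca^{-1}\big(|\Sigma|_g+|dN|_g+|\beta|\big)\leq C\delta a^{-1},
\]
because $H\geq-a^{-2}|\beta|$. By Lemma \ref{lem:complete}, the foliated region is future causally geodesically complete and is the whole future of $M_{t_0}$.

By \eqref{evu}, \eqref{evb}, \eqref{global} and Lemma \ref{lem:lapse}, both $\|\partial_tg\|_{s-1}$ and $|\dot\beta|$ are integrable in $t$. So $g$ converges in $H^{s-1}$ to a metric $g_\infty\in H^s$, and $q$ converges to a number $q_\infty$. By interpolation, $g\to g_\infty$ in $C^1$ and $\Sigma\to0$ in $C^0$. Passing to the limit in \eqref{constr} gives $R(g_\infty)=n(n-1)q_\infty$.

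By \eqref{evb}, $a^2\dot H=\kappa+O(\delta)$. Hence $\tau$ is strictly monotone if $\kappa\neq0$.

Finally, if $\kappa=1$, then $t_0=0$ and the background is symmetric under time reversal. We apply the same argument to the past of $M_0$. The two foliations join smoothly by the uniqueness in Lemma \ref{lem:local}, and together they cover the MGHD. \qed

\end{document}
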